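\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\X}{\mathbb X}
\newcommand{\PP}{\mathbf P}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\MM}{\mathcal M}
\newcommand{\A}{\mathcal A}
\newcommand{\Sc}{\mathcal S}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\ft}{\widehat}
\newcommand{\cj}{\overline}
\newcommand{\Hh}{H^{1/2}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

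\begin{document}

\title[Sharp unconditional uniqueness for INLS]{Sharp unconditional uniqueness for the periodic intermediate nonlinear Schr\"odinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the range of unconditional uniqueness for the intermediate nonlinear Schr\"odinger equation on the circle. Solutions are unique in $L^\infty_tH^{1/2}_x\cap L^1_tL^\infty_x$. Hence the equation is unconditionally locally well-posed in $H^s(\T)$ for every $s>\frac12$, where the previous range was $s>\frac{17}{20}$. This is optimal: every datum in $H^{1/2}(\T)$ has infinitely many weak solutions in $C_tH^{1/2}_x$ that lie in $L^p_tL^\infty_x$ for all $p<1$. We also disprove the conjecture of Chapouto, Forlano, and Laurens that the defocusing continuum Calogero--Moser equation is unconditionally well-posed in the Hardy space $L^2_+$. It fails both on the circle and on the line.
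\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The intermediate nonlinear Schr\"odinger equation}

This paper concerns uniqueness for the intermediate nonlinear Schr\"odinger equation (INLS)
\begin{equation}\label{INLS}
\dt u+i\dx^2u=\beta u(1+i\mathcal T_h)\dx(|u|^2)+i\gamma|u|^2u,\qquad u|_{t=0}=u_0,
\end{equation}
on $\T=\R/2\pi\Z$. Here $\beta,\gamma\in\R$, $0<h\le\infty$, and $\mathcal T_h$ has symbol $-i\coth(h\xi)\mathbf 1_{\xi\ne0}$, so that $\mathcal T_\infty$ is the Hilbert transform. The model goes back to Pelinovsky's work on internal waves \cite{Pel}, and it is called defocusing when $\beta>0$. If $\PP_\pm$ projects onto the frequencies $\pm\xi>0$, then \eqref{INLS} reads
\begin{equation}\label{eq}
\LL u=\NN(u):=2\beta u\,\PP_+\dx(|u|^2)+iu\,Q(|u|^2),\qquad \LL:=\dt+i\dx^2 .
\end{equation}
The multiplier $Q$ has the real even symbol $\gamma+\beta(\xi\coth(h\xi)-|\xi|)\mathbf 1_{\xi\neq0}$, so $Q-\gamma$ is smoothing. For $h=\infty$ and $\gamma=0$ we obtain the continuum Calogero--Moser equation (CCM)
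\begin{equation}\label{CCM}
\LL u=2\beta u\,\PP_+\dx(|u|^2),
\end{equation}
which preserves the Hardy space $L^2_+=\{f\in L^2:\operatorname{supp}\ft f\subset[0,\infty)\}$.

Following G\'erard and Lenzmann \cite{GL}, complete integrability was used to extend the CCM flow continuously to $L^2_+$, with a mass restriction in the focusing case. This is due to Badreddine \cite{Bad} on $\T$ and to Killip, Laurens, and Vi\c san \cite{KLV} on $\R$. For INLS on $\R$, local well-posedness was proved for $s>\frac12$ in \cite{dMP}. It is now known for all $s>0$ \cite{CFL3} and for small data in $L^2$ \cite{Had}.

On the circle, Chapouto, Forlano, and Laurens \cite[Theorem 1.1]{CFL} proved that \eqref{INLS} is locally well-posed in $H^s(\T)$ for $s\ge\frac12$, with solutions in $C_TH^s\cap L^4_TW^{s,4}$. Their theorem gives uniqueness
\begin{itemize}
\item for $s\ge\frac12$, if in addition two gauged variables lie in $X^{\frac12,\frac12+}$;
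\item for $s>\frac35$, in $L^\infty_TH^s\cap L^4_TW^{s,4}$;
\item for $s>\frac{17}{20}$, in all of $L^\infty_TH^s$, that is, \emph{unconditionally} in the sense of Kato \cite{Kato}.
\end{itemize}
To our knowledge, these ranges have not been improved. The same authors identified $s>\frac12$ as the ideal range and left the endpoint open \cite[Remark 1.7]{CFL}. They also conjectured that the defocusing CCM is unconditionally globally well-posed in $L^2_+(\T)$ and in $L^2_+(\R)$ \cite[Conjecture 1.2]{CFL}. We settle these three questions.

\subsection{Main results}

If $f\in\Hh\cap L^\infty$, then $|f|^2\in\Hh$ and $\NN(f)$ is a well-defined element of $H^{-1}$. We call $u\in L^\infty_T\Hh$ a \emph{weak solution} if $u(t)\in L^\infty$ for almost every $t$, $\NN(u)\in L^1_TH^{-2}$, and \eqref{eq} holds in distributions. Such a $u$ is continuous in $H^{-2}$, hence weakly continuous in $\Hh$. For $u\in L^\infty_T\Hh\cap L^1_TL^\infty$ the first two requirements are automatic.

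\begin{theorem}\label{THM:U}
Let $\beta,\gamma\in\R$, $0<h\le\infty$, and $T>0$. Two weak solutions of \eqref{INLS} in
\begin{equation}\label{class}
L^\infty([0,T];\Hh(\T))\cap L^1([0,T];L^\infty(\T))
\end{equation}
with the same initial datum coincide. In particular, \eqref{INLS} is unconditionally locally well-posed in $H^s(\T)$ for every $s>\frac12$.
\end{theorem}

The class \eqref{class} contains all three uniqueness classes of \cite{CFL}. We use \cite{CFL} only for the existence and continuous dependence in the last sentence. As a consequence, the global well-posedness and the infinite depth limit in \cite[Theorems 1.4 and 1.5]{CFL} are unconditional whenever $s>\frac12$. Negative times are covered by the symmetry $u(t,x)\mapsto\cj{u(-t,-x)}$.

The next theorem shows that neither the range $s>\frac12$ nor the time exponent $1$ in \eqref{class} can be improved.

\begin{theorem}\label{THM:E}
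Let $\beta\ne0$, $\gamma\in\R$, $0<h\le\infty$, and $T,\eps>0$. For every $U\in C([0,T];\Hh(\T))$ there is a weak solution $u\in C([0,T];\Hh(\T))$ of \eqref{INLS} such that
\[
u(0)=U(0),\qquad \|u-U\|_{L^\infty_T\Hh}\le\eps,\qquad \int_0^T\|u(t)\|_{L^\infty}^p\,dt<\infty\quad\text{for all }0<p<1,
\]
and $u(t)\in C^\infty(\T)$ for almost every $t$. In particular, unconditional uniqueness fails for every datum in $\Hh(\T)$.
\end{theorem}

We now turn to the Hardy space on $\X\in\{\T,\R\}$. For $f\in L^2_+$ and $\rho\in L^1$, the Fourier transform of $f\,\PP_+\dx\rho$ at $\xi$ is a convolution over $[0,\xi]$, of size at most $C\langle\xi\rangle^{3/2}\|f\|_{L^2}\|\rho\|_{L^1}$. Thus
\begin{equation}\label{hardy}
\|f\,\PP_+\dx\rho\|_{H^{-3}}\les\|f\|_{L^2}\|\rho\|_{L^1},
\end{equation}
and \eqref{CCM} makes sense in distributions for every $u\in L^\infty_TL^2_+$. This observation motivated the conjecture in \cite{CFL}. Write $\Sc$ for $C^\infty(\T)$ or the Schwartz class of $\R$, and $\Sc_+=\Sc\cap L^2_+$.

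\begin{theorem}\label{THM:H}
Let $\X\in\{\T,\R\}$, $\beta\neq0$, $T>0$, and $u_0\in\Sc_+\setminus\{0\}$. Then \eqref{CCM} has infinitely many distributional solutions $u\in C([0,T];L^2_+(\X))$ with $u(0)=u_0$. They can be chosen with $\|u(T)\|_{L^2}$ arbitrarily large. In particular, \cite[Conjecture 1.2]{CFL} is false on both $\T$ and $\R$.
\end{theorem}

This does not conflict with \cite{Bad,KLV}, whose solutions are unique among limits of smooth solutions.

\subsection{On the proofs}

Theorem \ref{THM:U} uses the gauge transform of \cite{dMP,CFL}, which is modelled on Tao's \cite{Tao}. We apply it without a frequency projection. After a reflection, a translation, and a phase rotation, it becomes an exact symmetry of \eqref{eq} that exchanges positive and negative frequencies. It therefore suffices to estimate the negative frequencies of a difference of solutions.

For these we integrate by parts in time once. This normal form approach to uniqueness comes from \cite{BIT,GKO}; see \cite{Kis} for the modified Benjamin--Ono equation. As in Mosincat and Pilod \cite{MP}, we combine it with refined Strichartz estimates \cite{BGT,KT}. One step is enough because the dyadic pieces of $\PP_-\NN(u)$ are uniformly bounded in $L^1_x$.

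Theorems \ref{THM:E} and \ref{THM:H} are proved by convex integration, in the spirit of \cite{DS}. Non-unique solutions of other dispersive equations were constructed by Christ \cite{Chr} and recently in \cite{GMPR,Peng}. Theorem \ref{THM:E} starts from the logarithmic failure of the cubic estimate in $\Hh$, noted in \cite[Remark 1.7]{CFL}. We show that functions which are small in $\Hh$ can produce any sum of Dirac masses as their nonlinearity. We then concentrate them in time, an idea of Cheskidov and Luo \cite{CL}.

In the Hardy space this mechanism is excluded by \eqref{hardy}. Instead, we solve the linear equation $\LL u=2\beta u\PP_+\dx\rho$ exactly and reduce the defect $\rho-|u|^2>0$. A resonant oscillation of $\rho$ adds a fast wave to $u$, whose density fills part of the defect. If the wave has a concentrated travelling profile, like the intermittent jets of \cite{BCV}, then the oscillation needed to create it is small in $L^1$.

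\begin{remark}\label{RMK:H}
For CCM on $\T$, uniqueness does hold in $L^\infty_T(\Hh\cap L^2_+)$. Indeed, if $f\in L^2_+$, both input frequencies in $f\PP_+\dx\rho$ are at most the output frequency. Young's inequality then gives
$\|f\PP_+\dx\rho\|_{H^{-1/2-\kappa}}\les\|f\|_{\Hh}\|\rho\|_{H^{(1-\kappa)/2}}$ for $\kappa>0$, and Lemma \ref{LEM:str} below places the solution in \eqref{class}. We do not determine what happens in $H^s\cap L^2_+$ for $0<s<\frac12$.
\end{remark}

\subsection{Organization of the paper}

Section \ref{SEC:pre} fixes notation and product estimates. Section \ref{SEC:gauge} treats the Strichartz bounds and the gauge symmetry, and Section \ref{SEC:tri} the trilinear estimate. Theorems \ref{THM:U}, \ref{THM:E}, and \ref{THM:H} are proved in Sections \ref{SEC:U}, \ref{SEC:E}, and \ref{SEC:H}, respectively.

\section{Preliminaries}\label{SEC:pre}

\subsection{Notation}

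We write $L^p_TX=L^p([0,T];X)$, $C_TX=C([0,T];X)$, and $S(t)=e^{-it\dx^2}$. Until Section \ref{SEC:H} we work on $\T$, where $f=\sum\ft f(\xi)e^{i\xi x}$ and $\PP_0f=\ft f(0)$. The multiplier $\dx^{-1}$ has symbol $(i\xi)^{-1}\mathbf 1_{\xi\ne0}$.

Fix a smooth even $\eta:\R\to[0,1]$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$, put $\psi_N(\xi)=\eta(\xi/N)-\eta(2\xi/N)$, so that $\sum_N\psi_N=\mathbf 1_{\xi\neq0}$ on $\Z$. The projector $\PP_{\le N}$ has symbol $\eta(\xi/N)$. For $N\ge2$, $\PP_N$ has symbol $\psi_N$, and $\PP_1=\PP_{\le1}$. We set $\kappa=\frac1{100}$. Constants may depend on $\beta,\gamma,h$.

\subsection{Product estimates}

We use the standard bounds
\begin{align}
\|fg\|_{H^s}&\les\|f\|_{H^{s_1}}\|g\|_{H^{s_2}}\quad\text{if } s_1+s_2\ge0,\ \ s\le\min(s_1,s_2),\ \ s<s_1+s_2-\tfrac12,\label{prod}\\
\|fg\|_{\Hh}&\les\|f\|_{L^\infty}\|g\|_{\Hh}+\|f\|_{\Hh}\|g\|_{L^\infty}.\label{moser}
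\end{align}
Thus $\A=\Hh\cap C(\T)$ is an algebra. The operator $Q$ is bounded on $\A$, and $\PP_{\le N}\to\mathrm{Id}$ strongly on $\A$. Define
\[
\MM(f_1,f_2,f_3)=f_1\,\PP_+\dx(\cj{f_2}f_3),\qquad
\|G\|_Z=\|G\|_{H^{-1/2-\kappa}}+\sup_N\|\PP_N\PP_-G\|_{L^1}.
\]
By \eqref{prod}, for each $j\in\{1,2,3\}$,
\begin{equation}\label{oneH1}
\|\MM(f_1,f_2,f_3)\|_{H^{-1}}\les\|f_j\|_{H^1}\prod_{k\ne j}\|f_k\|_{\Hh}.
\end{equation}

\begin{lemma}\label{LEM:Z}
We have $\|f\,\PP_+\dx\rho\|_Z+\|f\,Q\rho\|_Z\les\|f\|_{\Hh}\|\rho\|_{\Hh}$.
\end{lemma}

\begin{proof}
The operators $\PP_N\PP_-$ are uniformly bounded on $L^1$. By \eqref{prod}, the first product is controlled in $H^{-1/2-\kappa}$ and the second in $L^2$. Only the part $f_K$ of $f$ at frequencies $\xi\le-K/2$ contributes to $\PP_-(f\,\PP_+\dx\PP_K\rho)$. Hence
\[
\|\PP_N\PP_-(f\,\PP_+\dx\rho)\|_{L^1}\les\sum_KK\|f_K\|_{L^2}\|\PP_K\rho\|_{L^2}.
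\]
We conclude by Cauchy--Schwarz, since $\sum_KK\|f_K\|_{L^2}^2\les\|f\|_{\Hh}^2$.
\end{proof}

\section{The gauge transform and properties of solutions}\label{SEC:gauge}

In Sections \ref{SEC:gauge}--\ref{SEC:U} we take $T\le1$, and \emph{solution} means a weak solution in the class \eqref{class}.

\subsection{Refined Strichartz estimates}

For an interval $I$ with $|I|\le N^{-1}$,
\begin{equation}\label{BGT}
\|S(t)\PP_Nf\|_{L^4_IL^\infty}\les\|f\|_{L^2}.
\end{equation}
This follows by the $TT^*$ argument, as in \cite{BGT}: by van der Corput's estimate, the kernel of $S(t)\PP_N^2$ is $O(N|t|^{1/2}+|t|^{-1/2})=O(|t|^{-1/2})$ for $|t|\le N^{-1}$.

\begin{lemma}\label{LEM:str}
Let $R=\|f\|_{L^\infty_T\Hh}+\|\LL f\|_{L^1_TH^{-1/2-\kappa}}<\infty$. Then
\[
\|\PP_Nf\|_{L^4_TL^\infty}\les N^{-\frac14+\kappa}R\qquad\text{and}\qquad\|f\|_{L^4_T\A}\les R.
\]
\end{lemma}

\begin{proof}
Divide $[0,T]$ into $O(N)$ intervals $I$ with $|I|\le N^{-1}$ and $\|\LL f\|_{L^1_IH^{-1/2-\kappa}}\le R/N$. On each of them, Duhamel's formula and \eqref{BGT} give $\|\PP_Nf\|_{L^4_IL^\infty}\les N^{-1/2+\kappa}R$. Summing fourth powers gives the first bound. Summing in $N$ gives the second.
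\end{proof}

Set $\|f\|_{Y_T}=\|f\|_{L^\infty_T\Hh}+\|\LL f\|_{L^4_TZ}$. By Lemma \ref{LEM:str}, this norm controls $\|f\|_{L^4_T\A}$.

\begin{lemma}\label{LEM:Y}
Every solution belongs to $Y_T$. If $u_1,u_2$ are solutions with $\|u_j\|_{Y_T}\le R$ and $T$ is small in terms of $R$, then $z=u_1-u_2$ satisfies $\|z\|_{Y_T}\les_R\|z\|_{L^\infty_T\Hh}$.
\end{lemma}

\begin{proof}
Lemma \ref{LEM:Z} and \eqref{moser} give $\|\NN(u)\|_Z\les\|u\|_{\Hh}^2\|u\|_{L^\infty}$, which is integrable in time. Lemma \ref{LEM:str} yields $u\in L^4_T\A$, and then the same bound gives $u\in Y_T$. Similarly,
\[
\|\LL z\|_{L^4_TZ}\les_R\|z\|_{L^\infty_T\Hh}+\|z\|_{L^4_TL^\infty}\les\|z\|_{L^\infty_T\Hh}+T^{3/4}\|\LL z\|_{L^4_TZ}.
\]
The last term is absorbed for small $T$.
\end{proof}

\subsection{Gauge transform}

Let $F[u]=\dx^{-1}(|u|^2)$. We first show how to recover a difference from two half-spectra.

\begin{lemma}\label{LEM:rec}
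Let $\|u_j\|_{\Hh}\le R$ and $v_j=e^{i\beta F[u_j]}u_j$ for $j=1,2$. Put $z=u_1-u_2$ and $y=v_1-v_2$. Then $\|y\|_{H^\sigma}\les_R\|z\|_{H^\sigma}$ for $\sigma\in\{\frac14,\frac12\}$, and
\begin{equation}\label{rec}
\|z\|_{\Hh}\les_R\|\PP_-z\|_{\Hh}+\|\PP_+y\|_{\Hh}+\|z\|_{H^{1/4}}.
\end{equation}
\end{lemma}

\begin{proof}
Let $E_j=e^{i\beta F[u_j]}$. Since $H^{1/4}\subset L^4$, we have $\|E_j\|_{H^1}\les_R1$ and $\|E_1-E_2\|_{H^1}\les_R\|z\|_{H^{1/4}}$. The identity $y=E_1z+(E_1-E_2)u_2$ and \eqref{prod} give the first claim. They also give $\|z-\cj{E_1}y\|_{\Hh}\les_R\|z\|_{H^{1/4}}$.

For integers $\xi>0$ and $k\ge0$ we have $\xi^{1/2}\les(\xi+k)\langle k\rangle^{-1/2}$. Young's inequality therefore gives
\[
\|\PP_+(\cj{E_1}\,(1-\PP_+)y)\|_{\Hh}\les\|E_1\|_{H^1}\sum_{k\ge0}\langle k\rangle^{-1/2}|\ft y(-k)|\les_R\|y\|_{H^{1/4}}.
\]
Since $\|\cj{E_1}\PP_+y\|_{\Hh}\les_R\|\PP_+y\|_{\Hh}$, this controls $\PP_+z$ and proves \eqref{rec}.
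\end{proof}

For smooth solutions, the computation below is that of \cite[Lemma 3.3]{CFL} without the projection.

\begin{proposition}\label{PROP:gauge}
Let $u$ be a solution and $v=e^{i\beta F[u]}u$. Then $m=\PP_0(|u|^2)$ is constant in time. If
\[
c(t)=\beta^2m^2-2\beta\sum_\xi\xi|\ft u(t,\xi)|^2-\beta^2\PP_0(|u(t)|^4),
\]
then $u^\sharp(t,x):=e^{-i\int_0^tc}\,v(t,-x-2\beta mt)$ is also a solution of \eqref{eq}.
\end{proposition}

\begin{proof}
Let $u_n=\PP_{\le n}u$ and $\rho=|u|^2$, and use a subscript $n$ for quantities built from $u_n$. Then $\LL u_n=\NN(u_n)+r_n$, where $r_n=\PP_{\le n}\NN(u)-\NN(u_n)$. We claim that
\begin{equation}\label{rn}
r_n\to0\quad\text{and}\quad\cj{u_n}r_n\to0\qquad\text{in }L^1_TH^{-1}.
\end{equation}
Write $\NN(u)=uV$ with $V=2\beta\PP_+\dx\rho+iQ\rho$. For almost every $t$ we have $u_n\to u$ in $\A$. Hence $\rho_n\to\rho$ in $\Hh$ and $V_n\to V$ in $H^{-1/2}$, so that $r_n\to0$ and $\cj{u_n}\NN(u_n)=\rho_nV_n\to\rho V$ in $H^{-1}$. By duality and the algebra property, the maps $W\mapsto\cj{u_n}\PP_{\le n}(uW)$ have norm $O(\|u\|_\A^2)$ from $H^{-1/2}$ to $H^{-1}$. They converge to $W\mapsto\rho W$ on smooth $W$, hence on $V$. All the terms are $O(1+\|u\|_\A^4)$ in $H^{-1}$, so \eqref{rn} follows by dominated convergence.

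Put $J_n=2\Im(\cj{u_n}\dx u_n)+\beta\rho_n^2$. Since $2\Re\PP_+\dx\rho_n=\dx\rho_n$ and $Q\rho_n$ is real,
\[
\dt\rho_n=\dx J_n+2\Re(\cj{u_n}r_n).
\]
Taking means and using \eqref{rn} shows that $m$ is constant. Moreover, $\dx F_n=\rho_n-m_n$ and $\dt F_n=J_n-\PP_0J_n+2\dx^{-1}\Re(\cj{u_n}r_n)$. Insert these into
\[
\LL v_n=e^{i\beta F_n}\big[\LL u_n-2\beta\,\dx F_n\,\dx u_n+\big(i\beta\dt F_n-\beta\dx^2F_n-i\beta^2(\dx F_n)^2\big)u_n\big],
\]
and use $2i\Im(\cj{u_n}\dx u_n)u_n=2\rho_n\dx u_n-u_n\dx\rho_n$. The result is
\begin{align*}
\LL v_n={}&-2\beta v_n\PP_-\dx\rho_n+iv_nQ\rho_n+2\beta m_n\dx v_n+ic_nv_n\\
&+e^{i\beta F_n}r_n+2i\beta v_n\dx^{-1}\Re(\cj{u_n}r_n).
\end{align*}
The second line tends to zero in $L^1_TH^{-1}$ by \eqref{rn}. For every $t$, $v_n\to v$ in $\Hh$ and $c_n\to c$, with uniform bounds, and $\rho_n\to\rho$ in $L^1_T\Hh$. So we may pass to the limit in the first line. Finally, $\rho=|v|^2$. The translation and the phase remove the two linear terms, and the reflection turns $-\PP_-\dx$ into $\PP_+\dx$ and commutes with $Q$. Clearly $u^\sharp$ belongs to \eqref{class}.
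\end{proof}

\section{Trilinear estimate}\label{SEC:tri}

\begin{proposition}\label{PROP:tri}
For $0<T\le1$ and $u_1,u_2,u_3\in Y_T$,
\[
\bigg\|\int_0^tS(t-t')\PP_-\MM(u_1,u_2,u_3)(t')\,dt'\bigg\|_{L^\infty_T\Hh}\les T^{\frac1{10}}\prod_{j=1}^3\|u_j\|_{Y_T}.
\]
\end{proposition}

\begin{proof}
The operators $\PP_{\le n}$ are uniformly bounded on $Y_T$ and converge strongly on $L^4_T\A$. If we truncate the inputs, the integral therefore converges in $H^{-1}$ as $n\to\infty$. So we may assume that each $u_j$ has finitely many Fourier modes and that $\|u_j\|_{Y_T}\le1$.

The coefficient of $\PP_-\MM$ at $\xi<0$ is
\[
\sum_{\xi_1-\xi_2+\xi_3=\xi,\ \xi_1<\xi}i(\xi-\xi_1)\,\ft u_1(\xi_1)\cj{\ft u_2(\xi_2)}\ft u_3(\xi_3).
\]
Note that $|\xi|\le|\xi_1|$ and $0<\xi-\xi_1\le|\xi_1|$. By Cauchy--Schwarz, the terms with $\xi_1=\xi_2$ have $\Hh$ norm $O(1)$, so they contribute $O(T)$.

We test the remaining terms against $g(t')=S(t')\PP_N\PP_-g_0$, where $\|g_0\|_{L^2}\le1$. Let $f_j=\PP_{N_j}u_j$ and $\psi_K^+=\mathbf 1_{(0,\infty)}\psi_K$. After a dyadic decomposition we must bound
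\[
I=\int_0^t\sum_{\xi_1-\xi_2+\xi_3=\xi}(\xi-\xi_1)\psi_K^+(\xi-\xi_1)\psi_L(\xi_1-\xi_2)\,\ft f_1(\xi_1)\cj{\ft f_2(\xi_2)}\ft f_3(\xi_3)\cj{\ft g(\xi)}\,dt'.
\]
Put $N_*=\max N_j$. Then $I=0$ unless $N,K\les N_1$ and $L\les N_*$. We will prove that
\begin{equation}\label{goal}
N^{1/2}|I|\les\min\big(TN_*,\,N_*^{-1/5}\big).
\end{equation}
The right-hand side is at most $T^{1/10}N_*^{-2/25}$. This is summable over all six dyadic parameters, so \eqref{goal} implies the proposition.

The symbols $\psi^+_K(k)$, $K^{-1}k\psi_K^+(k)$, and $\psi_L(k)$ have kernels bounded in $L^1$. Each of them can thus be removed by averaging over translations of the factors. By Bernstein's inequality $\|f_j\|_{L^\infty_{t,x}}\les1$, so $|I|\les TKN_1^{-1/2}$. This gives the first bound in \eqref{goal}.

For the second bound we use $\dt\ft f_j=i\xi_j^2\ft f_j+\ft{\LL f_j}$, $\LL g=0$, and
\[
\xi_1^2-\xi_2^2+\xi_3^2-\xi^2=-2(\xi-\xi_1)(\xi_1-\xi_2).
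\]
Define
\[
\Lambda(f_1,f_2,f_3)=\sum_{\xi_1-\xi_2+\xi_3=\xi}\psi_K^+(\xi-\xi_1)\frac{\psi_L(\xi_1-\xi_2)}{\xi_1-\xi_2}\,\ft f_1(\xi_1)\cj{\ft f_2(\xi_2)}\ft f_3(\xi_3)\cj{\ft g(\xi)}.
\]
Integration by parts in time gives $|I|\les I_0+I_1+I_2+I_3$. Here $I_0=\|\Lambda(f_1,f_2,f_3)\|_{L^\infty_T}$, and for $j\ge1$, $I_j$ is the $L^1_T$ norm of $\Lambda$ with $f_j$ replaced by $\LL f_j$.

The kernel of $\psi_L(k)/k$ has $L^r$ norm $O(L^{-1/r})$. Removing $\psi_K^+$ as above and applying Young's inequality, we get
\begin{equation}\label{young}
|\Lambda(f_1,f_2,f_3)|\les L^{\sigma-2}\|f_1\|_{L^{p_1}}\|f_2\|_{L^{p_2}}\|f_3\|_{L^{p_3}}\|g\|_{L^{p_4}},\qquad\sigma=\sum_{j=1}^4\frac1{p_j},
\end{equation}
whenever $\sigma\ge1$, $\frac1{p_1}+\frac1{p_2}\le1$, and $\frac1{p_3}+\frac1{p_4}\le1$. The definition of $Y_T$, Lemma \ref{LEM:str}, and \eqref{BGT} provide
\begin{align*}
\|f_j\|_{L^\infty_TL^2}&\les N_j^{-1/2},&\|\LL f_j\|_{L^4_TL^2}&\les N_j^{1/2+\kappa},&\|g\|_{L^\infty_TL^2}&\le1,\\
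\|f_j\|_{L^4_TL^\infty}&\les N_j^{-1/4+\kappa},&\|\PP_-\LL f_j\|_{L^4_TL^1}&\les1,&\|g\|_{L^4_TL^\infty}&\les N^{1/4}.
\end{align*}
We use the $L^1$ bound only when $\xi_j<0$ throughout the sum, which always holds for $j=1$. Recall that $\xi_1-\xi_2=\xi-\xi_3$. There are three cases.

\smallskip
\noindent\textbf{Case 1:} $100L\le N$. Then $\xi_2,\xi_3<0$, $N_3\sim N$, and $N_1\sim N_2\sim N_*$.

\noindent\textbf{Case 2:} $N<100L\le N_1$. Then $\xi_2<0$, $N_3\les L$, and $N_1\sim N_2\sim N_*$.

\noindent\textbf{Case 3:} $100L>\max(N,N_1)$. Then $L\sim N_*$.
\smallskip

The table lists the exponents $(p_1,p_2,p_3,p_4)$ used in \eqref{young} and the resulting bounds, up to a factor $N_*^{3\kappa}$. H\"older's inequality in time applies because every factor is at least in $L^4_T$. For $I_0$ in Case 3 we use $\|f_j\|_{L^\infty_{t,x}}\les1$.
{\small
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|ll|ll|ll}
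&\multicolumn{2}{c|}{\text{Case 1}}&\multicolumn{2}{c|}{\text{Case 2}}&\multicolumn{2}{c}{\text{Case 3}}\\\hline
I_0&(2,2,2,2)&N_1^{-1}&(2,2,2,2)&N_1^{-1}&(2,\infty,\infty,2)&L^{-1}N_1^{-\frac12}\\
I_1&(1,\infty,2,2)&N_1^{-\frac14}N^{-\frac12}&(1,\infty,\infty,2)&L^{-\frac12}N_1^{-\frac14}&(1,\infty,\infty,\infty)&L^{-1}N^{\frac14}\\
I_2&(\infty,1,2,2)&N_1^{-\frac14}N^{-\frac12}&(\infty,1,\infty,2)&L^{-\frac12}N_1^{-\frac14}&(\infty,2,\infty,2)&L^{-\frac12}N_1^{-\frac14}\\
I_3&(2,2,1,\infty)&N_1^{-1}N^{\frac14}&(2,\infty,2,2)&N_1^{-\frac34}&(\infty,\infty,2,2)&L^{-\frac12}N_1^{-\frac14}
\end{array}
\]
}%
Since $N\les N_1$, every entry is $O(N^{-1/2}N_*^{-1/4})$ in its own case. As $\frac14-3\kappa>\frac15$, this proves \eqref{goal}.
\end{proof}

\section{Unconditional uniqueness}\label{SEC:U}

\begin{proof}[Proof of Theorem \ref{THM:U}]
Let $u_1,u_2$ be solutions with the same datum. By continuity and time translation, it suffices to show that they agree for a short time. Put $z=u_1-u_2$ and $D=\|z\|_{L^\infty_T\Hh}$. The constants below depend on the two solutions, but are uniform as $T\to0$.

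By Lemmas \ref{LEM:str} and \ref{LEM:Y}, $\|z\|_{Y_T}+\|z\|_{L^4_T\A}\les D$ for small $T$. The algebra property gives
\[
\|u_1Q(|u_1|^2)-u_2Q(|u_2|^2)\|_{L^1_T\Hh}\les T^{1/4}D.
\]
The rest of $\LL z$ is $2\beta[\MM(z,u_1,u_1)+\MM(u_2,z,u_1)+\MM(u_2,u_2,z)]$. Since $z(0)=0$, Proposition \ref{PROP:tri} yields
\begin{equation}\label{neg}
\|\PP_-z\|_{L^\infty_T\Hh}\les T^{1/10}\|z\|_{L^\infty_T\Hh}.
\end{equation}

Now apply Proposition \ref{PROP:gauge} to both solutions. They have the same $m$, and $|c_1-c_2|\les D$. With $y=v_1-v_2$, it follows that
\[
(u_1^\sharp-u_2^\sharp)(t,x)=e^{-i\int_0^tc_1}\,y(t,-x-2\beta mt)+O(TD)\qquad\text{in }L^\infty_T\Hh.
\]
By Lemma \ref{LEM:rec}, this difference is $O(D)$. The solutions $u_1^\sharp$ and $u_2^\sharp$ have the same datum, so \eqref{neg} applies to them. Because of the reflection, it gives $\|\PP_+y\|_{L^\infty_T\Hh}\les T^{1/10}D$.

Finally, $\|z\|_{L^\infty_TH^{-1}}\le\|\LL z\|_{L^1_TH^{-1}}\les T^{3/4}D$. Interpolation gives $\|z\|_{L^\infty_TH^{1/4}}\les T^{1/8}D$. Inserting the three bounds into \eqref{rec}, we find $D\les T^{1/10}D$. Hence $D=0$ for small $T$.

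For $s>\frac12$, the space $L^\infty_TH^s$ is contained in \eqref{class}. Together with \cite[Theorem 1.1]{CFL}, this proves the last assertion.
\end{proof}

\section{Non-uniqueness at the endpoint}\label{SEC:E}

From now on $\beta\ne0$, and $T>0$ is arbitrary.

\begin{lemma}\label{LEM:dirac}
Let $d$ be a finite linear combination of Dirac masses, and write $\ell=\log n$. There are trigonometric polynomials $W_n$ such that
\[
\|W_n\|_{\Hh}\les_d\ell^{-1/6},\qquad\|W_n\|_{L^\infty}\les_d\ell^{1/3},\qquad2\beta\MM(W_n,W_n,W_n)\to d\ \text{ in }H^{-2}.
\]
\end{lemma}

\begin{proof}
The function $\varphi_n=\ell^{-2/3}\sum_{k=1}^nk^{-1}e^{-ikx}$ obeys the first two bounds. It also satisfies $\|\varphi_n\|_{L^2}\les\ell^{-2/3}$ and $|(1-e^{-ix})\varphi_n'|\le2\ell^{-2/3}$. Consequently,
\begin{equation}\label{loc}
\|\zeta\varphi_n\|_{H^1}\les\ell^{-2/3}\|\zeta\|_{H^2}\qquad\text{if }\zeta(0)=0.
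\end{equation}
A direct computation gives
\begin{equation}\label{mean}
\int_\T\MM(\varphi_n,\varphi_n,\varphi_n)\,dx=2\pi i\,\ell^{-2}\sum_{1\le k<k'\le n}\frac1{kk'}\longrightarrow\pi i.
\end{equation}
Split a test function as $\zeta(0)+(\zeta-\zeta(0))$ and attach the second part to the first factor. Then \eqref{oneH1}, \eqref{loc}, and \eqref{mean} show that $\MM(\varphi_n,\varphi_n,\varphi_n)\to\pi i\delta_0$ in $H^{-2}$.

Let $d=\sum c_j\delta_{x_j}$ with distinct points $x_j$. Put $\varphi^j=\varphi_n(\cdot-x_j)$ and $W_n=\sum\alpha_j\varphi^j$, where $2\pi i\beta|\alpha_j|^2\alpha_j=c_j$. It remains to show that $\MM(\varphi^j,\varphi^k,\varphi^l)\to0$ unless $j=k=l$.

For $k\ne l$, write $1=\zeta_k+\zeta_l$, where $\zeta_k$ and $\zeta_l$ are affine functions of $e^{ix}$ vanishing at $x_k$ and $x_l$, respectively. Then
\[
\MM(\varphi^j,\varphi^k,\varphi^l)=\MM(\varphi^j,\cj{\zeta_k}\varphi^k,\varphi^l)+\MM(\varphi^j,\varphi^k,\zeta_l\varphi^l)\to0
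\]
by \eqref{oneH1} and \eqref{loc}. For $k=l\ne j$, write $1=\zeta_j+\zeta_k$ in the same way. Then
\[
\MM(\varphi^j,\varphi^k,\varphi^k)=\MM(\zeta_j\varphi^j,\varphi^k,\varphi^k)+\MM(\varphi^j,\varphi^k,\zeta_k\varphi^k)+\varphi^j\,[\zeta_k,\PP_+\dx]\,|\varphi^k|^2.
\]
The first two terms tend to zero as before. So does the third, since $[e^{ix},\PP_+\dx]$ is bounded on $L^2$.
\end{proof}

Let $\mathcal U=e^{t\dx^2}U(0)+C_c^\infty((0,T]\times\T)$. Every $u\in\mathcal U$ is smooth for $t>0$ and lies in $C_T\Hh\cap L^1_TL^\infty$. Its error $E(u)=\LL u-\NN(u)$ belongs to $L^1_TH^{-2}$.

\begin{lemma}\label{LEM:step}
Let $u\in\mathcal U$, $k\ge2$, and $\eps>0$. There are $y,w\in C_c^\infty((0,T]\times\T)$ such that $\wt u=u+y+w$ has the following properties.
\begin{enumerate}
\item[(a)] $\|y\|_{L^\infty_TH^k}+\|w\|_{L^\infty_T\Hh}+\|E(\wt u)\|_{L^1_TH^{-2}}\le\eps$.
\item[(b)] $|\{t:w(t)\ne0\}|\le\eps$, and $\int_0^T\|w\|_{L^\infty}^pdt\le\eps$ for $0<p\le1-\frac1k$.
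\item[(c)] $\|\NN(\wt u)-\NN(u)\|_{L^1_TH^{-2}}\le\|E(u)\|_{L^1_TH^{-2}}+\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $f\in C_c^\infty((0,T)\times\T)$ within $\eps/10$ of $E(u)$ in $L^1_TH^{-2}$. Divide $[0,T]$ into $J$ equal intervals $I_j$ with midpoints $t_j$, and let $f_j=\int_{I_j}f\,dt$. Fix $0\le g\in C_c^\infty(-1,1)$ with $\int g^3=1$. For $0<\tau<T/(4J)$, set
\[
g_j(t)=\tau^{-1/3}g\Big(\frac{t-t_j}\tau\Big),\qquad y(t)=\int_0^t\Big(\sum_jg_j^3f_j-f\Big)dt'.
\]
The function $y$ vanishes at the endpoints of each $I_j$, so $\|y\|_{L^\infty_TH^k}=O(1/J)$ uniformly in $\tau$. For large $J$ it also vanishes near $t=0$. By \eqref{oneH1} and \eqref{prod}, we can fix $J$ so that, for all $\tau$,
\[
\|y\|_{L^\infty_TH^k}+\|\dx^2y\|_{L^1_TH^{-2}}+\|\NN(u+y)-\NN(u)\|_{L^1_TH^{-2}}\le\eps/10.
\]
Then $E(u+y)$ is within $\eps/5$ of $\sum g_j^3f_j$ in $L^1_TH^{-2}$.

Using Riemann sums, choose finite combinations $d_j$ of Dirac masses with $\sum\|d_j-f_j\|_{H^{-2}}\le\eps/10$. Let $W_{j,n}$ be given by Lemma \ref{LEM:dirac}. Define $\tau$ by $\log n=\tau^{-2-1/k}$, and put $w=\sum g_jW_{j,n}$. Then $w$ has time support of measure $O(\tau)$, and
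\[
\|w\|_{L^\infty_T\Hh}+\|\LL w\|_{L^1_TH^{-2}}\les\tau^{\frac1{6k}},\qquad\|w\|_{L^\infty_{t,x}}\les\tau^{-1-\frac1{3k}}.
\]
Since $(1-\frac1k)(1+\frac1{3k})<1$, (b) holds for large $n$.

On the time support of $w$, the function $u+y$ is bounded in $H^1$ uniformly in $n$. By \eqref{oneH1}, the terms of $\MM$ containing both $u+y$ and $w$ tend to zero. By \eqref{prod}, so do the terms involving $Q$ and $w$. As the $g_j$ have disjoint supports,
\[
\NN(\wt u)-\NN(u+y)=\sum_jg_j^3d_j+o(1)\qquad\text{in }L^1_TH^{-2}.
\]
This cancels $E(u+y)$ up to $3\eps/10+o(1)$, which proves (a). It also proves (c), because $\sum\|f_j\|_{H^{-2}}\le\|f\|_{L^1_TH^{-2}}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:E}]
Choose $u_2\in\mathcal U$ within $\eps/2$ of $U$ in $C_T\Hh$. For $k\ge2$, let $u_{k+1}=u_k+y_k+w_k$ be given by Lemma \ref{LEM:step} with parameters $k$ and $2^{-k}\eps$. Then $u_k$ converges in $C_T\Hh$ to a function $u$ with $u(0)=U(0)$ and $\|u-U\|_{L^\infty_T\Hh}\le\eps$.

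The series $\sum y_k$ converges in $C_TH^s$ for every $s$. By (b) and the Borel--Cantelli lemma, for almost every $t$ only finitely many $w_k(t)$ are nonzero. For such $t>0$ we have $u_k(t)\to u(t)$ in $C^\infty(\T)$, and so $\NN(u_k(t))\to\NN(u(t))$. By (a) and (c), $\NN(u_k)$ is Cauchy in $L^1_TH^{-2}$, so it converges there to $\NN(u)$. Since $E(u_k)\to0$, $u$ is a weak solution. The bound in $L^p_TL^\infty$ follows from (b) and the subadditivity of $x\mapsto x^p$.
\end{proof}

\section{Non-uniqueness in the Hardy space}\label{SEC:H}

Fix $\X$, $T$, and $u_0$ as in Theorem \ref{THM:H}. Let $\omega=1$ on $\T$ and $\omega=(1+x^2)^{-1}$ on $\R$.

\subsection{Subsolutions}

For real $\rho\in C^\infty([0,T];H^\infty)$, put $V[\rho]=2\beta\PP_+\dx\rho$. Let $u[\rho]$ solve the linear problem
\begin{equation}\label{lin}
\LL u=V[\rho]u,\qquad u(0)=u_0.
\end{equation}
We will use the usual energy estimates, obtained by commuting the equation with $x^j\dx^k$ (with $j=0$ on $\T$). They bound each seminorm of $f$ in $C_T\Sc$ by finitely many seminorms of $f(0)$ in $\Sc$ and of $(\LL-V)f$ in $L^1_T\Sc$. The constants depend only on $T$ and on finitely many of the norms $\|\dx^kV\|_{L^\infty_{t,x}}$.

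Multiplication by $V[\rho]$ preserves $L^2_+$, so $u[\rho]\in C^\infty([0,T];\Sc_+)$. By backward uniqueness, $u[\rho](t)$ is never the zero function. By the theorem of F. and M. Riesz, a nonzero function in $L^2_+$ is nonzero almost everywhere. Hence the zero set of $u[\rho](t)$ has measure zero for each $t$.

We call $\rho$ a \emph{subsolution} if its defect $\mu=\rho-|u[\rho]|^2$ satisfies $C^{-1}\omega\le\mu\le C\omega$ on $[0,T]\times\X$ for some $C$. We then write $\delta(\rho)=\sup_t\int\mu\,dx$.

\begin{proposition}\label{PROP:it}
For every subsolution $\rho$ and every $\eps>0$ there is a subsolution $\wt\rho$ with
\[
\delta(\wt\rho)\le\tfrac34\delta(\rho),\qquad\|u[\wt\rho]-u[\rho]\|_{L^\infty_TL^2}^2\le\delta(\rho),\qquad\Big|\int(\wt\rho-\rho)(T,x)\,dx\Big|\le\eps.
\]
\end{proposition}

\subsection{A stability estimate}

Let $M$ be a large integer and $\theta=Mx+M^2t$. For $k\ge1$,
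\begin{equation}\label{wkb}
\LL(Ae^{ik\theta})=\big(-i(k^2-k)M^2A+\dt A-2kM\dx A+i\dx^2A\big)e^{ik\theta}.
\end{equation}
The potential $V[\wt\rho]$ will have size $M$, so the energy estimates would lose a factor $e^{CM}$. The next lemma loses only a factor $M$.

\begin{lemma}\label{LEM:stab}
Suppose that $V=Be^{i\theta}+V_0\in C_T(H^\infty\cap L^2_+)$, where
\[
\|V_0\|_{L^\infty_{t,x}}+M^{-1}\|B\|_{L^\infty_TH^3}+M^{-2}\|\dt B\|_{L^\infty_TH^1}\le C_0.
\]
If $M$ is large in terms of $C_0$, then every $f\in C^1([0,T];\Sc_+)$ with $f(0)=0$ satisfies
\[
\|f\|_{L^\infty_TL^2}\les_{C_0,T}M\|(\LL-V)f\|_{L^\infty_TL^2}.
\]
\end{lemma}

\begin{proof}
Let $G=(\LL-V)f$ and assume $\|G\|_{L^\infty_TL^2}\le1$. Let $\Pi$ project onto the frequencies $[0,M/2]$. Since $V$ and $f$ have nonnegative frequencies, $\Pi(Vf)=\Pi(V\Pi f)$. Only the frequencies $\xi\le-M/2$ of $B$ contribute to $\Pi(Be^{i\theta}\Pi f)$, and there $\ft B$ has $L^1$ norm $O(1)$. Gronwall's inequality gives $\|\Pi f\|_{L^\infty_TL^2}\les1$.

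Put $f_{\rm hi}=f-\Pi f$ and $\Psi=Be^{i\theta}/(2M)$. In $L^\infty_{t,x}$ we have $\Psi=O(1)$ and $2i\dx\Psi=-Be^{i\theta}+O(1)$. By \eqref{wkb} with $k=1$, also $\LL\Psi=O(M)$. The operator $\dx^{-1}(1-\Pi)$ has norm at most $2/M$ on $L^2_+$. Thus $g=f+\Psi\dx^{-1}f_{\rm hi}$ satisfies $\|g\|_{L^2}\sim\|f\|_{L^2}$, and
\[
\LL g=(Vf+2i\dx\Psi\,f_{\rm hi})+G+(\LL\Psi)\dx^{-1}f_{\rm hi}+\Psi\dx^{-1}(1-\Pi)(Vf+G).
\]
The first bracket equals $Be^{i\theta}\Pi f+O(\|f\|_{L^2})$ in $L^2$. Hence $\|\LL g\|_{L^2}\les M+\|g\|_{L^2}$, and Gronwall's inequality completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{PROP:it}}

Write $\delta=\delta(\rho)$ and $u=u[\rho]$.

\smallskip\noindent\textbf{Step 1: reducing the defect near $t=0$.}
Replace $\rho$ by $\rho-\frac12\eta(t/\tau)\mu$, with $2\tau<T$. This does not change $\rho(T)$. As $\tau\to0$, the potential stays bounded in $L^\infty_TH^k$ and changes by $o(1)$ in $L^1_TH^k$, for every $k$. So $u$ changes by $o(1)$ in $C_T\Sc$, and the new defect is $(1-\frac12\eta(t/\tau))\mu+o(1)\omega$. Fix $\tau$ so small that the new $\rho$ is a subsolution, $u$ has moved by at most $0.1\sqrt\delta$ in $C_TL^2$, and
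\[
\int\mu\,dx\le0.6\,\delta\quad\text{for }t\le\tau,\qquad\int\mu\,dx\le1.1\,\delta\quad\text{for all }t.
\]
We keep the names $\rho,u,\mu$ for the new functions, and keep the original value of $\delta$.

\smallskip\noindent\textbf{Step 2: amplitude and profile.}
For an integer $j$, let
\[
\chi=\big(1-\eta(2t/\tau)\big)\big(1-\eta(2^j|u|^2)\big).
\]
Its support $\Omega$ is a compact subset of $(0,T]\times\X$ on which $u\ne0$. The zero set of each $u(t)$ is null, so the continuous functions $t\mapsto\int\eta(2^j|u|^2)\mu\,dx$ decrease to zero as $j\to\infty$. By Dini's theorem, we can fix $j$ so that $\int(1-\chi^2)\mu\,dx\le0.1\,\delta$ for all $t\ge\tau$. The smooth function $a=\chi\sqrt{\mu/2}$ then satisfies, for all $t$,
\begin{equation}\label{amp}
a^2\le\mu/2,\qquad\int a^2dx\le0.55\,\delta,\qquad\int(\mu-a^2)\,dx\le0.6\,\delta.
\end{equation}
Put $q=\frac{i\dx a}{\beta u}-a\cj u$, extended by zero outside $\Omega$. Choose $b=b(x)\in C_c^\infty(\X)$ with $b\ge2|q|$.

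Take a smooth $2\pi$-periodic function $\phi\ge0$ such that $\phi^2$ has mean $1$. By concentrating $\phi$, we make its mean $\alpha$ so small that
\begin{equation}\label{alpha}
\alpha b\le\mu/4,\qquad\alpha\int b\,dx\le0.01\,\delta.
\end{equation}
Next, replace $\phi(x)$ by $\phi(\lambda x)$ with a large integer $\lambda$. This preserves both means. After an integration by parts, it also ensures that
\begin{equation}\label{RL}
\Big|\int a^2\big(\phi^2(x+s)-1\big)dx\Big|+\Big|\int b\,\big(\phi(x+s)-\alpha\big)dx\Big|\le\min(\eps/2,\,0.01\,\delta)
\end{equation}
for all $t$ and $s$. All these choices are now fixed. Implicit constants may depend on them, and only $M$ will tend to infinity.

\smallskip\noindent\textbf{Step 3: a fast-moving density.}
Let $\phi_M=\phi(x+2Mt)$, and set
\[
\sigma=a^2(\phi_M^2-1)+b(\phi_M-\alpha),\qquad V_1=V[\rho+\sigma],\qquad u_1=u[\rho+\sigma].
\]
For all $j,k$ we have $\dt^jV_1=O(M^j)$ in $C_TH^k$. The energy estimates and \eqref{lin} give $\dt^ju_1=O(M^j)$ in $C_T\Sc$.

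Since $\phi^2-1$ and $\phi-\alpha$ have mean zero, integration by parts in time shows that $\Sigma=\int_0^tV[\sigma]\,dt'$ is $O(M^{-1})$ in every $C_TH^k$. Moreover,
\[
(\LL-V_1)(u_1-u-\Sigma u)=V[\sigma]\Sigma u-2i\,\dx\Sigma\,\dx u-i(\dx^2\Sigma)u.
\]
The energy estimates therefore give
\begin{equation}\label{avg}
u_1=u+O(M^{-1})\qquad\text{in }C_T\Sc.
\end{equation}
In particular, $|u_1|\gtrsim1$ on $\Omega$ for large $M$.

\smallskip\noindent\textbf{Step 4: creating the wave.}
Say that a smooth function $A=A_M$ has \emph{order} $m$ if it is supported in $\Omega$ and $|\dt^j\dx^lA|\les_{j,l}M^{m+j}$ for all $j,l$. Multiplication by $V_1$ and division by $u_1$ preserve the order. The operator $R_k=\dt-2kM\dx+i\dx^2-V_1$ raises it by at most one. Define
\[
B=R_1(a\phi_M)/u_1,
\]
which has order $1$. Since $(\dt-2M\dx)\phi_M=0$, \eqref{avg} gives
\begin{equation}\label{B}
B=-2M\phi_M\,\dx a/u+O(1)\qquad\text{uniformly on }\Omega.
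\end{equation}
By \eqref{wkb} and the choice of $B$,
\[
(\LL-V_1-Be^{i\theta})(u_1+a\phi_Me^{i\theta})=-Ba\phi_Me^{2i\theta}.
\]
The amplitude of this error has order $1$. Suppose that an error contains a term $Ee^{ik\theta}$, with $k\ge2$ and $E$ of order $m$. Add $Ae^{ik\theta}$ to the approximate solution, where $A=E/(i(k^2-k)M^2)$. By \eqref{wkb}, this replaces that term by $(R_kA)e^{ik\theta}-BAe^{i(k+1)\theta}$, whose amplitudes have order $m-1$. After ten rounds we obtain a finite sum
\begin{equation}\label{w}
w=a\phi_Me^{i\theta}+\sum_{k\ge2}A_ke^{ik\theta},\qquad A_k\text{ of order }-1,
\end{equation}
such that $(\LL-V_1-Be^{i\theta})(u_1+w)$ is a finite sum of terms $Ee^{ik\theta}$ with $E$ of order $-9$.

We now produce the potential $Be^{i\theta}$ from a real density. Let
\[
H=\frac1{2\beta}\sum_{l=0}^9(-1)^l(iM)^{-l-1}\dx^lB,\qquad\wt\rho=\rho+\sigma+2\Re(He^{i\theta}).
\]
Then $2\beta(\dx+iM)H-B$ has order $-9$. If $A$ has finite order and $k\ge1$, the Fourier transform of $Ae^{ik\theta}$ decays faster than any power of $M+|\xi|$ on $\xi\le M/2$. The same holds for its derivatives in $t$ and, on $\R$, in $\xi$. Hence
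\[
\wt V:=V[\wt\rho]=V_1+Be^{i\theta}+V_2,\qquad\|V_2\|_{L^\infty_TH^j}\les M^{j-9}.
\]
The multiplier $(1-\PP_{\le1})\PP_+$ is smooth, so $w_+=(1-\PP_{\le1})\PP_+w$ takes values in $\Sc_+$. By the same decay, $w-w_+$ and $\dt(w-w_+)$ are $O(M^{-n})$ in $C_T\Sc$ for every $n$.

\smallskip\noindent\textbf{Step 5: the exact solution.}
Let $\wt u=u[\wt\rho]$ and $r=\wt u-u_1-w_+$. Then $r$ takes values in $\Sc_+$ and $r(0)=0$. By Step 4, $G=(\LL-\wt V)r$ and $\wt V$ satisfy
\[
\|\omega^{-1/2}\dx^jG\|_{L^\infty_TL^2}\les M^{j-9},\qquad\|\dx^j\wt V\|_{L^\infty_{t,x}}\les M^{j+1}\qquad(j=0,1,2).
\]
The potential $\wt V$ meets the hypotheses of Lemma \ref{LEM:stab}. We apply that lemma successively to $r$, $\dx r$, and $\dx^2r$, using $[\LL-\wt V,\dx]=\dx\wt V$. In $L^\infty_TL^2$ this gives
\[
\|r\|\les M^{-8},\qquad\|\dx r\|\les M^{-5},\qquad\|\dx^2r\|\les M^{-2}.
\]
On $\R$, multiplication by $x$ preserves $\Sc_+$, and $[\LL,x]=2i\dx$. Two more applications give $\|xr\|\les M^{-4}$ and $\|x\dx r\|\les M^{-1}$. In both geometries, Sobolev embedding yields $|r|\les M^{-1}\omega^{1/2}$. Together with \eqref{avg} and \eqref{w}, this shows that
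\begin{equation}\label{final}
\wt u=u+a\phi_Me^{i\theta}+O(M^{-1})\,\omega^{1/2}\qquad\text{uniformly on }[0,T]\times\X.
\end{equation}

\smallskip\noindent\textbf{Step 6: the new defect.}
By \eqref{B}, $H=\frac{i\dx a}{\beta u}\phi_M+O(M^{-1})$ on $\Omega$. Combining this with \eqref{final} and the definitions of $\sigma$ and $q$, we find
\[
\wt\mu:=\wt\rho-|\wt u|^2=(\mu-a^2-\alpha b)+\phi_M\big(b+2\Re(qe^{i\theta})\big)+O(M^{-1})\,\omega.
\]
The first bracket is at least $\mu/4$, by \eqref{amp} and \eqref{alpha}. The second term lies between $0$ and $2b\phi_M$. So $\wt\rho$ is a subsolution for large $M$. By \eqref{amp}--\eqref{RL} and \eqref{final},
\[
\int\wt\mu\,dx\le0.6\,\delta+0.04\,\delta+o(1),\qquad\|\wt u-u\|_{L^2}^2\le0.56\,\delta+o(1),
\]
uniformly in $t$. Since $\sqrt{0.56}+0.1<1$, the first two claims follow, with the change from Step 1 included. The third follows from \eqref{RL} and $\int He^{i\theta}dx=o(1)$.\qed

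\subsection{Proof of Theorem \ref{THM:H}}

Let $\Gamma$ be any constant with $|S(t)u_0|^2\le\frac14\Gamma\omega$ on $[0,T]\times\X$. On $\T$, the constant $\rho_0=\Gamma$ is a subsolution. On $\R$, take $\rho_0=\Gamma\omega(x/R)$. As $R\to\infty$, $V[\rho_0]$ and its derivatives tend to zero uniformly, so $u[\rho_0]\to S(t)u_0$ in $C_T\Sc$. Since $\Gamma\omega\le\rho_0\le R^2\Gamma\omega$, the function $\rho_0$ is a subsolution for large $R$.

Iterate Proposition \ref{PROP:it}, with $\eps=2^{-j}$ at step $j\ge1$. We obtain subsolutions $\rho_j$ with $\delta(\rho_j)\le(3/4)^j\delta(\rho_0)$. The functions $u[\rho_j]$ form a Cauchy sequence in $C_TL^2_+$. Their limit $u$ satisfies $u(0)=u_0$, and $\rho_j\to|u|^2$ in $C_TL^1$. By \eqref{hardy}, the right-hand side of \eqref{lin} converges in $C_TH^{-3}$. Thus $u$ solves \eqref{CCM}. Finally,
\[
\|u(T)\|_{L^2}^2=\lim_{j\to\infty}\int\rho_j(T,x)\,dx\ge\Gamma\int\omega\,dx-1.
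\]
Since $\Gamma$ can be arbitrarily large, there are infinitely many such solutions.\qed

\end{document}
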